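\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\DS}{\mathit{DS}}
\newcommand{\rep}{\mathsf{rep}}
\newcommand{\tape}{\mathsf{tape}}
\newcommand{\tp}{\mathsf{tp}}
\newcommand{\lo}{\mathsf{lo}}
\newcommand{\hi}{\mathsf{hi}}
\newcommand{\lex}{\mathrm{lex}}
\newcommand{\Msg}{\mathit{Msg}}
\newcommand{\New}{\mathit{New}}

\title{Comparator automata and two-way discounted sums:\\
the structure of automatic orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
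A comparator automaton reads two infinite weight sequences and determines which has the larger aggregate value. Bansal, Chaudhuri and Vardi introduced comparators, and conjectured that the aggregate functions with an $\omega$-regular comparator are exactly the $\omega$-regular functions.

We classify the aggregate functions with an $\omega$-regular comparator. Up to a strictly increasing change of scale, they are exactly the discounted sums, with an integer discount-factor, of the output of a \emph{scanner}, a two-way device that visits each position a bounded number of times. No fixed number of visits suffices, and the conjecture is false even up to a change of scale.

The classification follows from a normal form for all $\omega$-regular total preorders: each one is the lexicographic combination of finitely many scanners. Consequently, it is decidable whether a B\"uchi automaton is a comparator, and every $\omega$-automatic linear order has an injective presentation and embeds in a finite lexicographic power of the reals. Our construction also works on trees, where it shows that every word-automatic or tree-automatic linear order, with any finite collection of regular unary predicates, has a decidable monadic second-order theory. For word-automatic orders of type $\omega$, this was a conjecture of B\'ar\'any, recently proved by Colcombet, Lhote and Ohlmann.
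\end{abstract}

\section{Introduction}\label{sec:intro}

Quantitative verification assigns a real value to each run of a system by applying an \emph{aggregate function} to its sequence of weights. Many questions about such systems depend only on how the runs are ranked. Bansal, Chaudhuri and Vardi~\cite{BCV} turned this observation into a method. A \emph{comparator} for an aggregate function $f$ is an automaton that accepts the pairs $(x,y)$ with $f(x)\leq f(y)$. When it is a B\"uchi automaton, arithmetic can be replaced by operations on $\omega$-regular languages. Limsup, liminf, and discounted-sum with an integer discount-factor all have such comparators.

The scope of the method rests on one question: \emph{which aggregate functions have an $\omega$-regular comparator?} It suffices that $f$ be an \emph{$\omega$-regular function}, meaning that a B\"uchi automaton can check the digits of $f(x)$ while reading $x$. The converse is conjectured in~\cite[\S3.1]{BCV}. Read literally, it fails for a superficial reason: a comparator does not change when $f$ is composed with a strictly increasing map. The real problem is to describe the functions up to such a change of scale. Equivalently, one has to describe the rankings that a B\"uchi automaton can express, knowing only that the relation it accepts is total and transitive.

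This paper solves that problem. A \emph{scanner} walks back and forth along its input, visits each position a bounded number of times, and emits a digit at every step. Each digit is chosen by an $\omega$-regular test, and determines the next move. We prove that $f$ has an $\omega$-regular comparator iff
\[
f(x)=\varphi\bigl(\DS(T(x),d)\bigr)
\]
for a scanner $T$, an integer discount-factor $d$, and a strictly increasing map $\varphi$ (Theorem~\ref{thm:main}). No continuity or computability of $f$ is assumed. Thus integer discounted-sum is universal among the aggregate functions to which the method of $\omega$-regular comparators applies.

Two-way movement is essential. We give a continuous, rational-valued function that has an $\omega$-regular comparator but that no change of scale makes $\omega$-regular. We also show that no fixed number of visits is enough for all comparators (Theorem~\ref{thm:counter}).

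Next, we drop the requirement that the ranking come from real values. Every $\omega$-regular total preorder is the lexicographic combination of finitely many scanners, which can be computed from its automaton (Theorem~\ref{thm:normal}). It follows that one can decide whether a B\"uchi automaton is the comparator of some aggregate function. It also follows that every $\omega$-automatic linear order embeds in a finite lexicographic power of $\R$, and that every ordered $\omega$-automatic structure has an injective presentation. Without an order, the last statement is false~\cite{HKMN}.

Finally, the central construction applies to finite trees as well. We use it to prove that \emph{every tree-automatic linear order with regular unary predicates has a decidable monadic second-order theory}, uniformly in its presentation (Theorem~\ref{thm:mso}). This includes all word-automatic linear orders. In contrast, isomorphism of word-automatic linear orders is $\Sigma^1_1$-complete~\cite{KLL}.

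After the preliminaries in \S\ref{sec:prelim}, we define scanners and refute the conjecture in \S\ref{sec:scanners}. The central construction occupies \S\ref{sec:construction}. We derive the classification in \S\ref{sec:classification} and the decidability of monadic theories in \S\ref{sec:mso}. Open questions are collected in \S\ref{sec:conclusion}.

\subsection{Related work}

The closest earlier work is that of Colcombet, Lhote and Ohlmann~\cite{CLO}. They translate string-to-string MSO set interpretations, which define finite linear orders on the colourings of a finite word, into branching bounded-visit machines. Together with a result of Dartois, Nguy\~{\^e}n and Peyrat~\cite{DNP}, this proves B\'ar\'any's conjecture~\cite{Bar} that every automatic $\omega$-word has a decidable monadic theory. The idea of representing a definable order by a bounded-visit machine comes from~\cite{CLO}. The idea of translating such machines into higher-order terms, used in \S\ref{sec:mso}, appears in~\cite{DNP}. We give a self-contained construction that covers infinite words, preorders, arbitrary order types, and trees. Our thinning lemma is also related to the domination phenomenon for definable orders on tuples of positions~\cite{BKL}.

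Kuske and Lohrey~\cite{KL} observed that an $\omega$-regular equivalence need not have an $\omega$-regular set of representatives. Kaiser, Rubin and B\'ar\'any~\cite{KRB} proved that it has one when there are countably many classes. We borrow from these papers the technique of shuffling words along a common Ramsey factorization. We combine it with the ultrafilter proof of Arrow's theorem~\cite{KS}.

Kuske~\cite{Kus} showed that every uncountable $\omega$-automatic linear order contains a copy of $\R$. Our normal form bounds these orders from the other side. It is a finite-state counterpart of the theorem of Harrington, Marker and Shelah~\cite{HMS} that every Borel linear order embeds in the lexicographic order $2^\alpha$ for a countable ordinal $\alpha$. Regular real-valued functions were introduced in~\cite{CSV}, and games with $\omega$-automatic preferences are studied in~\cite{BGR}.

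\section{Preliminaries}\label{sec:prelim}

Let $\Sigma$ be a finite alphabet. A relation on infinite words is \emph{$\omega$-regular} if a B\"uchi automaton accepts it while reading its arguments in lockstep. A function on infinite words is \emph{synchronous} if its graph is $\omega$-regular.

\begin{defi}[Comparator~\cite{BCV}]
An \emph{aggregate function} is any function $f:\Sigma^\omega\to\R$. It has an \emph{$\omega$-regular comparator} if the total preorder $\{(x,y)\mid f(x)\leq f(y)\}$ is $\omega$-regular.
\end{defi}

Two aggregate functions $f$ and $g$ are \emph{order-equivalent} if they induce the same preorder. Equivalently, $f=\varphi\circ g$ for a strictly increasing map $\varphi$ on the range of $g$. The discounted-sum of a sequence $c$ with discount-factor $d>1$ is $\DS(c,d)=\sum_{i\geq0}c[i]/d^i$.

\subsection*{Regular functions}
For an integer $\beta\geq2$ and a real $r$, the word $\rep(r,\beta)$ holds the sign of $r$ at position $0$. At position $i+1$ it holds the two digits of $|r|$ of weights $\beta^i$ and $\beta^{-i-1}$. Zero has sign $+$, and expansions ending in $(\beta-1)^\omega$ are excluded. An aggregate function $f$ is \emph{$\omega$-regular under base $\beta$} if $x\mapsto\rep(f(x),\beta)$ is synchronous~\cite{BCV,CSV}.

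\subsection*{Words, trees and logic}
We work in two settings. Each has a rooted tree $\T$ and a set $\X$ of labellings $\T\to\Sigma$.
\begin{itemize}
\item In the \emph{word setting}, $\T=\N$, the only child of $i$ is $i+1$, and $\X=\Sigma^\omega$. \emph{Definable} means definable in monadic second-order logic (MSO) over $\T$.
\item In the \emph{tree setting}, $\T=\{1,2\}^*$, every alphabet has a blank letter, and $\X$ consists of the labellings that are blank at all but finitely many nodes. \emph{Definable} means definable in weak MSO over $\T$.
\end{itemize}
Formulas may quantify over labellings by any finite alphabet. The definable relations are effectively the $\omega$-regular ones in the word setting, and those accepted by automata on finite trees in the tree setting. They are accepted by deterministic parity automata and by deterministic bottom-up automata, respectively~\cite{Tho}. We use three further known facts, all of them effective.
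\begin{itemize}
\item[(F1)] For each $\omega$-regular language $L$ there is a morphism $h$ into a finite semigroup such that, for non-empty finite words $u_i$, membership of $u_0u_1\cdots$ in $L$ depends only on the sequence $h(u_0),h(u_1),\dots$. The transition semigroup of a B\"uchi automaton has this property.
\item[(F2)] Every $\omega$-regular binary relation contains the graph of a synchronous function with the same domain~\cite{Sie}.
\item[(F3)] Countability of an $\omega$-regular language is decidable. A countable one is a finite union of languages $Uv^\omega$, with $U$ regular and $v$ a finite word~\cite{KL,KRB}.
\end{itemize}

A structure is \emph{$\omega$-automatic} if it is the quotient of a structure with $\omega$-regular domain and relations by an $\omega$-regular congruence. The presentation is \emph{injective} if the congruence is equality. \emph{Word-automatic} and \emph{tree-automatic} structures are defined in the same way from finite words and finite trees.

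\subsection*{Notation and terminology}
For a total preorder $\preceq$, we write $\prec$ for its strict part and $\sim$ for its equivalence. An \emph{interval} is a non-empty set $I$ such that $x\preceq y\preceq x'$ and $x,x'\in I$ imply $y\in I$. It is \emph{proper} if it contains two inequivalent elements. We write $x=^*y$ if $x$ and $y$ differ at finitely many nodes. Lexicographic order is denoted by $\leq_\lex$.

\section{Scanners}\label{sec:scanners}

A \emph{direction} is an instruction to stay, to go to the parent, or to go to a specified child. Let $\Delta$ be a finite ordered alphabet in which each letter has a direction.

\begin{defi}[Walk and tape]
A finite or infinite word $c$ over $\Delta$ drives a head that starts at the root of $\T$. Each letter is \emph{emitted} at the current node, and the head then follows its direction. The word is a \emph{$b$-bounded walk} if the head never tries to leave $\T$ and at most $b$ letters are emitted at each node. In that case $\tape(c):\T\to\Delta^{\leq b}$ lists, at each node and in order, the letters emitted there. A \emph{step} is a pair $(v,j)$ that designates the $j$-th letter at node $v$.
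\end{defi}

\begin{defi}[Scanner]
A \emph{scanner with $b$ visits} is a map $T$ from $\Sigma^\omega$ to infinite $b$-bounded walks on $\N$ such that $x\mapsto\tape(T(x))$ is synchronous. It \emph{represents} the preorder given by $T(x)\leq_\lex T(y)$.
\end{defi}

Identify $\Delta$ with $\{0,\dots,|\Delta|-1\}$, and let $d=|\Delta|+1$. Since $\sum_{i\geq1}(d-2)/d^i<1$, we have
\begin{equation}\label{eq:ds}
T(x)\leq_\lex T(y)\iff\DS(T(x),d)\leq\DS(T(y),d).
\end{equation}

\begin{lem}\label{lem:tape}
In both settings, a $b$-bounded walk is determined by its tape. The set of tapes and the temporal order of their steps are definable. The preorder represented by a scanner is $\omega$-regular.
\end{lem}
\begin{proof}
To replay a labelling $\T\to\Delta^{\leq b}$, start at the root and repeatedly follow the first unused letter at the current node. On $\tape(c)$ this recovers $c$.

The successor of a step $(v,j)$ can be found locally. If its letter stays, the successor is $(v,j+1)$. Otherwise, suppose that it is the $n$-th letter at $v$ directed to the neighbour $v'$. Let $n'=n$ if $v'$ is the parent, and $n'=n-1$ if $v'$ is a child. The successor is the step at $v'$ just after its $n'$-th letter directed to $v$, or its first step if $n'=0$. Reachability is expressible in MSO, so the replayed steps and their order are definable. A labelling is a tape iff the replay stays in $\T$ and uses every letter.

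For infinite walks, $c<_\lex c'$ holds iff some step of $c$ carries a larger letter in $\tape(c')$, while all earlier steps of $c$ carry the same letters in both tapes. This condition is definable.
\end{proof}

In particular, a scanner is an MSO transduction, so it is computed by a two-way transducer with $\omega$-regular look-around~\cite{AFT}. Its special property is that the output determines the movement of the head. Two runs therefore stay together for as long as their outputs agree.

\subsection*{Multi-pass comparator}
The following example shows how two-way movement arises. Let $\Sigma_k=\{0,1\}^k\cup\{\#\}$, which we may identify with the weights $\{0,\dots,2^k\}$. If the first $\#$ of $x$ is at position $n$, let $u_1,\dots,u_k\in\{0,1\}^n$ be the tracks before it, and put
\[
f_k(x)=(0.\,1^n\,0\,u_1u_2\cdots u_k)_2 .
\]
If $x$ contains no $\#$, put $f_k(x)=1$. The function $f_k$ is continuous and rational-valued. It ranks words by $n$, then by $u_1$, then by $u_2$, and so on, so its comparator is $\omega$-regular. A scanner represents it by running to the first $\#$ and then making one pass for each track. This takes $O(k)$ visits.

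\subsection{$\omega$-Regular aggregate functions}

The constant function $\sqrt2$ already refutes the literal conjecture of~\cite{BCV}, since an $\omega$-regular singleton is ultimately periodic. We now show that the conjecture cannot be repaired by a change of scale. In this subsection, $\prec$ is the strict order induced by $f_k$.

\begin{lem}\label{lem:alternate}
Let $h$ be a synchronous function defined on $\Sigma_k^\omega$. There are $m\geq1$ and words $w\prec w_{2k}\prec\dots\prec w_1$ such that $h(w_j)$ differs from $h(w)$ only at positions $<m$ when $j$ is odd, and only at positions $\geq m$ when $j$ is even.
\end{lem}
\begin{proof}
Take a B\"uchi automaton with $q$ states for the graph of $h$, and let $2^m>2kq$. Consider the words $u\#^\omega$ with $u\in(\{0,1\}^k)^{2m}$. Cutting each track in half identifies them with $2k$-tuples of $m$-bit numbers, which $f_k$ orders lexicographically. Odd coordinates are stored before position $m$, and even ones from position $m$ on. Fix an accepting run for each such word, and colour the word by the state reached after $m$ letters.

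Call a tuple \emph{$j$-maximal} if every increase of its $j$-th coordinate alone changes its colour. Once the other coordinates are fixed, at most $q$ of the $2^m$ tuples are $j$-maximal. Hence some tuple $w$ is not $j$-maximal for any $j$. Obtain $w_j$, of the same colour, by increasing the $j$-th coordinate of $w$. These words are ordered as stated.

For odd $j$, follow the run of $w_j$ for $m$ letters and then the run of $w$. This is an accepting run with input $w_j$, so $h(w_j)$ agrees with $h(w)$ from position $m$ on. For even $j$, splice the runs the other way round.
\end{proof}

\begin{thm}\label{thm:counter}
The function $f_3$ has an $\omega$-regular comparator, but is not order-equivalent to an $\omega$-regular aggregate function under any base. Moreover, every scanner that represents the preorder of $f_k$ needs at least $k$ visits.
\end{thm}
\begin{proof}
Suppose that $g$ is order-equivalent to $f_3$ and $\omega$-regular under base $\beta$. Apply Lemma~\ref{lem:alternate} to $h(x)=\rep(g(x),\beta)$. List the places of a representation by significance: first the sign, then the digits by decreasing weight. Let $\pi_j$ be the most significant place at which $h(w_j)$ and $h(w)$ differ. The reals that agree with $g(w)$ down to a given place form an interval. As $g(w)<g(w_{j+1})<g(w_j)$, the place $\pi_j$ is at least as significant as $\pi_{j+1}$.

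The list of places has four consecutive segments, each stored on one side of position $m$. They are the sign, the high integer digits, the digits near the radix point, and the low fractional digits. So $\pi_1,\dots,\pi_6$ can change sides at most three times. By the lemma they change sides five times, a contradiction.

For the second claim, apply the lemma to $h(x)=\tape(T(x))$. Let $t_j$ be the first time at which $T(w_j)$ differs from $T(w)$. Then $t_1\leq\dots\leq t_{2k}$. At time $t_j$ both walks are at the same step, so their tapes differ at that position. The head of $T(w)$ is therefore before position $m$ at time $t_j$ exactly when $j$ is odd. It moves from $m-1$ to $m$ at least $k$ times.
\end{proof}

\section{From comparators to scanners}\label{sec:construction}

This section treats both settings together. Fix a definable total preorder $\preceq$ on $\X$. In the word setting we also take a tuple $\bar z=(z_1,\dots,z_m)$ of words, called \emph{backgrounds}. Their number $m\geq1$ is fixed, but the words are arbitrary and are free variables of all our formulas. In the tree setting the only background is the blank labelling. Let
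\[
D=\{w\in\X\mid w=^*z_i\text{ for some }i\}.
\]
In the tree setting $D=\X$. We shall construct a bounded walk that locates its input relative to all elements of $D$. All formulas and constants below are computable from $\preceq$ and $m$, and do not depend on the values of the backgrounds.

\paragraph{Key ideas}
The walk performs a search. It keeps an interval that contains the input, and repeatedly divides it into boundedly many pieces. We find a fixed finite family of tests for this purpose, whose only parameter besides $\bar z$ is the position of the head. Whenever no test at the current node divides the interval into boundedly many pieces, the interval itself indicates a neighbour to move to. This indication depends on finitely many properties that are monotone as the interval shrinks. It can therefore be reversed across an edge only a bounded number of times.

\subsection{Types and transversals}

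Deleting an edge of $\T$ leaves two \emph{sides}. The restriction of a labelling to a side is its \emph{part} on that side. If $A$ and $B$ are the sets of parts of elements of $D$ on the two sides, then $D=A\times B$.

\begin{lem}\label{lem:types}
Consider a definable relation on labellings, with $\bar z$ and a node as parameters. At each edge one can definably assign a \emph{type}, from a fixed finite set, to every tuple of parts on either side, so that membership in the relation is a fixed function of the two types.
\end{lem}
\begin{proof}
Take a deterministic automaton for the relation, which reads the parameters as well. The type of a prefix, or of a subtree, is the state reached on it. The type of the other side is the set of states that it completes to acceptance.
\end{proof}

A \emph{transversal} of an equivalence relation is a set with exactly one element in each class. The tree case of the next lemma follows an argument of Colcombet and L\"oding~\cite{CL}. We compare labellings lexicographically, at the lexicographically first node where they differ.

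\begin{lem}\label{lem:transversal}
A definable equivalence relation on a subset of $D$, with $\bar z$ and a node $v$ as parameters, has a transversal definable from the same parameters. The same holds for parts on a side of an edge at $v$.
\end{lem}
\begin{proof}
In the word setting, order $D$ by the least position from which a word agrees with some background, and break ties lexicographically. This is a definable well-order. Select the least element of each class.

In the tree setting, let $C$ be a class. Let $H$ be the set of nodes whose subtree contains $v$ or is non-blank in every member of $C$. It is finite, non-empty, and closed under ancestors. For a minimal node $n\notin H$, choose $y\in C$ that is blank on the subtree at $n$. Given $x\in C$, run the automaton of the equivalence on $(x,y,v)$. We can replace the subtree of $x$ at $n$ by one of bounded height that leads to the same state, where the bound depends only on the automaton. The result is equivalent to $y$, so it is still in $C$.

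Do this for each minimal $n\notin H$ in turn. We find that $C$ has members that are blank beyond a fixed distance from $H$. There are finitely many of them, and we select the lexicographically least.

Finally, parts are identified with elements of $D$ by filling the other side with $z_1$.
\end{proof}

\subsection{Thin sets}

A \emph{feature} $F$ is a formula that defines a set $F_v\subseteq D$ for each node $v$, given $\bar z$.

\begin{lem}[Thinning]\label{lem:thin}
There is a constant $M$ with the following property. For every feature $F$ and every direction other than staying, there is a finite set $\mathcal G$ of features contained in $F$ such that, whenever $v$ has an edge in that direction and an interval $I$ meets $F_v$, some $G\in\mathcal G$ satisfies:
\begin{quote}
$G_v\cap I$ is non-empty, and has at most $M$ different parts on one of the two sides of the edge.
\end{quote}
\end{lem}
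\begin{proof}
Refine $\preceq$ to a definable linear order $<$ on $D$ by breaking ties lexicographically. Then $I\cap D$ is convex for $<$. Write $D=A\times B$ at the given edge. By Lemma~\ref{lem:types}, there is a fixed table $\theta$ with
\[
(u,x)<(u',x')\iff\theta\bigl(\tp(u,u'),\tp(x,x')\bigr).
\]
Choose $M$ so that every colouring of the pairs of an $(M+1)$-element set by types has a monochromatic triangle.

For a type $p$ of the first side, define the relation $R_p(x,x')=\theta(p,\tp(x,x'))$ on $B$. Call $x,y\in B$ \emph{$p$-twins} if $R_p(x,t)=R_p(y,t)$ and $R_p(t,x)=R_p(t,y)$ for all $t\in B$. This is a definable equivalence relation. To \emph{thin} a definable rectangle $U\times X$ by $p$ is to replace $X$ by a definable transversal of the $p$-twin relation on $X$. Symmetrically, a type $q$ of the second side gives a relation $R^q(u,u')=\theta(\tp(u,u'),q)$ on $A$, and a way to thin $U$.

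By Lemma~\ref{lem:types}, $F_v$ is a union of a fixed finite number of definable rectangles. Let $\mathcal G$ consist of everything obtained from these rectangles by sequences of thinnings in which no type is repeated. This set is finite. After thinning by a type, no subrectangle has distinct twins for that type, so a repeated thinning would change nothing. It is therefore enough to prove the following claim and apply it for as long as possible.

\smallskip\noindent\emph{Claim.} If $(U\times X)\cap I$ has more than $M$ parts on each side, then some thinning gives a strictly smaller rectangle that still meets $I$.
\smallskip

By the choice of $M$, the set $(U\times X)\cap I$ contains elements
\[
(u_1,x_1)<(u_2,x_2)<(u_3,x_3)
\]
with distinct $u_i$ and with $\tp(u_i,u_j)=p$ for all $i<j$. Thinning by $p$ keeps a twin $y$ of $x_2$. From $R_p(x_1,y)$ and $R_p(y,x_3)$ we get $(u_1,x_1)<(u_2,y)<(u_3,x_3)$. So the thinned rectangle meets $I$.

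For all $i<j$, the relation $R_p(x,y)$ says that $(u_i,x)<(u_j,y)$, and its negation says that $(u_i,x)>(u_j,y)$. Using $u_1,u_2,u_3$, we see that $R_p$ and its complement are both transitive. It follows that
\begin{equation}\label{eq:twins}
R_p(x,y)=R_p(y,x)\quad\Longrightarrow\quad x\text{ and }y\text{ are $p$-twins}.
\end{equation}
Indeed, one of these two transitive relations then holds between $x$ and $y$ in both directions.

The symmetric argument gives distinct $y_1,y_2,y_3\in X$ with $\tp(y_i,y_j)=q$ for all $i<j$. The rectangle thinned by $q$ meets $I$, and the analogue of~\eqref{eq:twins} holds for $R^q$.

Now compare the four points $(u_i,y_j)$ with $i,j\in\{1,2\}$. Both $R_p(y_1,y_2)$ and $R^q(u_1,u_2)$ say that $(u_1,y_1)<(u_2,y_2)$. On the other hand, $R_p(y_2,y_1)$ says that $(u_1,y_2)<(u_2,y_1)$, and $R^q(u_2,u_1)$ says the opposite. Hence
\[
R_p(y_1,y_2)=R_p(y_2,y_1)\qquad\text{or}\qquad R^q(u_1,u_2)=R^q(u_2,u_1).
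\]
In the first case $y_1$ and $y_2$ are $p$-twins, and thinning by $p$ removes at least one of them. In the second case thinning by $q$ removes $u_1$ or $u_2$.
\end{proof}

We enlarge $M$, if necessary, so that $M\geq m$.

\subsection{Dividing an interval}

For sets $F,G\subseteq D$ and $w\in\X$, define
\begin{align*}
\lo(w)&=\{r\in F\mid r\preceq s\prec w\text{ for some }s\in G\},\\
\hi(w)&=\{r\in F\mid r\preceq s\preceq w\text{ for some }s\in G\}.
\end{align*}
Write $x\approx_{F,G}y$ if $\lo(x)=\lo(y)$ and $\hi(x)=\hi(y)$. Both maps are monotone, so the classes of $\approx_{F,G}$ are intervals. Directly from the definition,
\begin{equation}\label{eq:between}
x\prec y\ \text{ and }\ x\not\approx_{F,G}y\quad\Longrightarrow\quad x\preceq s\preceq y\text{ for some }s\in D.
\end{equation}

\begin{lem}\label{lem:split}
There is a constant $K$ with the following property. Let $I$ be a proper interval that meets $F$ and $G$. Suppose that
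\begin{itemize}
\item[(a)] $F=G$ and $|F\cap I|\leq|\Sigma|M^3$, or
\item[(b)] $F\cap I$ has at most $M$ parts on one side of some edge, and $G\cap I$ has at most $M$ parts on the other side.
\end{itemize}
Then $\approx_{F,G}$ or $\approx_{G,F}$ divides $I$ into at least $2$ and at most $K$ pieces.
\end{lem}
\begin{proof}
Exchanging $F$ and $G$ if necessary, take $r\in F\cap I$ and $s\in G\cap I$ with $r\preceq s$. If no element of $G$ is equivalent to $r$, then $r\in\hi(s)\setminus\hi(r)$. Otherwise, take $w\in I$ with $w\not\sim r$. If $w\prec r$ then $r\in\hi(r)\setminus\hi(w)$, and if $r\prec w$ then $r\in\lo(w)\setminus\lo(r)$. So $\approx_{F,G}$ gives at least two pieces.

For the upper bound, suppose that one of the two maps takes distinct values at elements $w_0\prec\dots\prec w_n$ of $I$. Choose $r_j$ that belongs to its value at $w_j$ but not at $w_{j-1}$, with witness $s_j\in G$. Then $w_{j-1}\preceq s_j\preceq w_j$. Also $s_j\prec r_{j+1}$, since otherwise $s_j$ would put $r_{j+1}$ into the value at $w_j$. Thus
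\[
s_1\prec r_2\preceq s_2\prec r_3\preceq\dots\prec r_n\preceq s_n,
\]
and all these elements lie in $I$. The $n$ sets $\{r\in F\cap I\mid r\preceq s_j\}$ are therefore distinct.

In case (a), this gives $n\leq|\Sigma|M^3+1$. In case (b), let $N$ be the number of types for $\preceq$. Write $s_j=(u,x)$, where $x$ is on the side on which $G\cap I$ has at most $M$ parts. The $j$-th set is determined by $x$ and by the types $\tp(u',u)$, where $u'$ ranges over the at most $M$ parts of $F\cap I$ on the other side. Hence $n\leq MN^M$. If $n_0$ is the larger of the two bounds, we can take $K=(n_0+1)^2$.
\end{proof}

\subsection{The separating walk}

\paragraph{Construction}
Start with the feature that defines $D$ at every node. For each of the at most three directions of movement in turn, apply Lemma~\ref{lem:thin} to all features obtained so far. Let $\F$ consist of all these features, together with the feature
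\[
\mathit{Bg}_v=\{w\in D\mid w\text{ agrees with some background on the subtree at }v\}.
\]

A \emph{test} consists of two features $F,G\in\F$ and two directions. At a node $v$ it denotes the equivalence $\approx_{F_{v'},G_{v''}}$, where $v'$ and $v''$ are reached from $v$ in these directions, provided that they exist. Let $\Gamma$ be the finite set of tests. Fix an order on the tests and an order on the directions. Given an interval $I$, we use two terms.
\begin{itemize}
\item A test is \emph{useful} at $v$ if it divides $I$ into at least $2$ and at most $K$ pieces.
\item A node $v$ \emph{points to} its neighbour $v'$ if, for some $F\in\F$, the set $F_v\cap I$ is non-empty and has at most $M$ parts on the side of the edge $\{v,v'\}$ that contains $v$.
\end{itemize}

The alphabet $\Delta$ has one letter for each direction of movement, and a staying letter $(\gamma,i)$ for each $\gamma\in\Gamma$ and $1\leq i\leq K$. It is ordered so that $(\gamma,i)<(\gamma,i+1)$.

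The word $S_{\bar z}(w)$ is produced as follows. Begin with the head $v$ at the root and with $I=\X$. While $I$ is proper and meets $D$, do one of the following.
\begin{enumerate}
\item If some test is useful at $v$, let $\gamma$ be the first one. Suppose that $w$ lies in the $i$-th piece of $I$, counted from below. Emit $(\gamma,i)$ and replace $I$ by that piece.
\item Otherwise, take the first neighbour $v'$ such that $v$ points to $v'$ and $v'$ does not point to $v$. Emit the corresponding direction and move to $v'$.
\end{enumerate}
If the loop ends, we stop in the tree setting, and move right forever in the word setting.

\begin{lem}\label{lem:progress}
The neighbour required in rule 2 exists.
\end{lem}
\begin{proof}
Since $I$ meets $D$, successive applications of Lemma~\ref{lem:thin} give $F\in\F$ such that $F_v\cap I$ is non-empty and has at most $M$ parts on some side of every edge at $v$.

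Suppose that for every edge this is the side not containing $v$. A labelling is determined by its parts on these sides and its letter at $v$, so $|F_v\cap I|\leq|\Sigma|M^3$. Then Lemma~\ref{lem:split}(a) gives a useful test. As no test is useful, $v$ points to some neighbour $v'$. If $v'$ also pointed to $v$, Lemma~\ref{lem:split}(b) would give a useful test at $v$.
\end{proof}

\begin{lem}\label{lem:bounded}
The word $S_{\bar z}(w)$ is a $b$-bounded walk, where $b=|\Gamma|+3(|\F|+1)+1$.
\end{lem}
\begin{proof}
Once a test has been used at $v$, the interval stays inside one of its classes. So rule 1 is applied at $v$ at most $|\Gamma|$ times.

Fix a neighbour $v'$ and a feature $F\in\F$. As $I$ shrinks, the set $F_{v'}\cap I$ shrinks too. The times at which $F$ witnesses that $v'$ points to $v$ therefore form a contiguous range. When rule 2 moves from $v$ to $v'$, no feature is such a witness. Between two of these moves the head returns from $v'$ to $v$, and at that time some feature is a witness. By contiguity, different returns have different witnesses. Hence rule 2 moves from $v$ to $v'$ at most $|\F|+1$ times.

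At most one more letter is emitted at $v$ after the loop.
\end{proof}

\begin{thm}\label{thm:separate}
The labelling $\tape(S_{\bar z}(w))$ is definable from $w$ and $\bar z$. In the tree setting every walk $S_{\bar z}(w)$ is finite. In both settings:
\begin{enumerate}
\item If $x\preceq y$, then $S_{\bar z}(x)\leq_\lex S_{\bar z}(y)$.
\item If $x\prec y$, then $S_{\bar z}(x)\neq S_{\bar z}(y)$ iff $x\preceq s\preceq y$ for some $s\in D$.
\end{enumerate}
\end{thm}
\begin{proof}
The letters emitted so far determine $v$ and $I$, and hence the next action. Two walks can first disagree only in rule 1, when their inputs lie in different pieces. This proves (1) and, by~\eqref{eq:between}, the forward implication in (2).

Suppose that some $s\in D$ remains in $I$ throughout the loop. For all but finitely many nodes $v'$ we have $s\in\mathit{Bg}_{v'}$. As $m\leq M$, such a node always points to its parent, so rule 2 never enters it from its parent. The head is thus confined to finitely many nodes. By Lemma~\ref{lem:bounded} the loop ends. The final interval meets $D$, so it is not proper.

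In the tree setting we can take $s=w$, which shows that the walk is finite. If $x\preceq s\preceq y$ and the walks of $x$ and $y$ coincide, then $x$, $s$ and $y$ all remain in $I$. Hence $x\sim y$. This completes (2).

For definability, consider a candidate tape. By Lemma~\ref{lem:tape} we can express that it is the tape of a walk, and refer to the steps before a given step. The interval at that step is the set of all $w'$ that are equivalent to $w$ under every test recorded at an earlier step, each test being taken at the node where it is recorded. Since $\Gamma$ is finite, one formula defines this set.

With that formula we can express the loop condition, usefulness, pointing, and the index of the piece containing $w$. These require counting only up to the constants $M+1$ and $K+1$. We then state that each step carries the prescribed letter, and that the walk ends exactly when prescribed. By induction on time, only $\tape(S_{\bar z}(w))$ satisfies this statement.
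\end{proof}

\section{Classification of $\omega$-regular comparators}\label{sec:classification}

We return to the word setting, and fix an $\omega$-regular total preorder $\preceq$ on $\Sigma^\omega$. One walk need not separate all inequivalent words. For example, the lexicographic product of two copies of $\{0,1\}^\omega$ is $\omega$-regular and does not embed in $\R$. We therefore choose a new background inside each interval that remains, and scan again. The next lemma bounds the number of rounds.

\subsection{Total preorders}

\paragraph{Key ideas}
Cut several words into blocks along a common Ramsey factorization, and form new words by choosing one of the blocks at each index. The automaton then behaves like a voting rule whose voters are the indices. As in Arrow's theorem, transitivity forces the winning coalitions to form an ultrafilter. An automaton cannot distinguish odd blocks from even ones, so the first block must be a dictator.

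\begin{lem}\label{lem:arrow}
One can compute $k$ such that, for all words $z_1,\dots,z_k$, there are indices $j,l,l'$ with $j<l$ and $j<l'$, and a word $s=^*z_j$, such that $z_l\preceq s\preceq z_{l'}$.
\end{lem}
\begin{proof}
Let $h$ be a morphism for $\preceq$ as in (F1), into a semigroup of size $n$. Choose $k$ so that every colouring of the pairs of a $k$-element set with $n^4$ colours has a monochromatic set of size four.

By Ramsey's theorem there are positions $0<n_0<n_1<\cdots$ such that, for all $i,j$, the factors of $(z_i,z_j)$ between any two of these positions have the same image $e_{ij}$. Let block $0$ be $[0,n_1)$, and let block $t\geq1$ be $[n_t,n_{t+1})$. Write $p_{ij}$ for the image of $(z_i,z_j)$ on block $0$. Since $e_{ij}$ is idempotent and block $0$ ends with $[n_0,n_1)$, we have $p_{ij}e_{ij}=p_{ij}$.

Colour each pair $i<j$ by $(p_{ij},e_{ij},p_{ji},e_{ji})$. We obtain a subsequence $y_1,y_2,y_3,y_4$ with a single colour $(p_+,e_+,p_-,e_-)$. If $y_1\sim y_2$, take $s=y_1$, with $y_2$ as both bounds. Otherwise the four words are strictly monotone. The statement is invariant under reversing the preorder, so assume $y_1\prec y_2\prec y_3\prec y_4$.

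For $\sigma:\N\to\{1,2,3,4\}$, let $y_\sigma$ be the word whose block $t$ is taken from $y_{\sigma(t)}$. If $\sigma$ and $\tau$ differ at every index, then by (F1) the comparison of $y_\sigma$ and $y_\tau$ depends only on
\[
C(\sigma,\tau)=\{t\mid\sigma(t)<\tau(t)\}.
\]
Let $\mathcal U$ be the family of sets $C(\sigma,\tau)$ for which $y_\sigma\prec y_\tau$. Let $\mathcal V\supseteq\mathcal U$ be the family for which $y_\sigma\preceq y_\tau$. Note that $\N\in\mathcal U$.

Whenever $C\cap C'\subseteq C''\subseteq C\cup C'$, there are $\sigma,\tau,\upsilon$, pairwise different at every index, with
\[
C(\sigma,\tau)=C,\qquad C(\tau,\upsilon)=C',\qquad C(\sigma,\upsilon)=C''.
\]
Indeed, the inclusions exclude exactly the two cyclic patterns at each index. Taking $C'=\N$, transitivity shows that every superset of a member of $\mathcal V$ lies in $\mathcal U$. So $\mathcal U=\mathcal V$, and this family is closed upwards. Taking $C''=C\cap C'$ shows that it is closed under intersection. By totality it contains exactly one of each set and its complement. It is an ultrafilter.

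Suppose that $\{0\}\notin\mathcal U$. Then $\mathcal U$ contains exactly one of $\{1,3,5,\dots\}$ and $\{2,4,6,\dots\}$. The corresponding sequences of images are
\[
p_-,\,e_+,\,e_-,\,e_+,\,\dots\qquad\text{and}\qquad p_-,\,e_-,\,e_+,\,e_-,\,\dots
\]
Since $p_-e_-=p_-$, merging the first two blocks of the second sequence gives the first. By (F1) both sets or neither belong to $\mathcal V$, a contradiction.

Hence $\{0\}\in\mathcal U$. For $\sigma=(3,1,1,1,\dots)$ we get $y_2\prec y_\sigma\prec y_4$, and $y_\sigma=^*y_1$.
\end{proof}

\begin{thm}[Normal form]\label{thm:normal}
A total preorder $\preceq$ on $\Sigma^\omega$ is $\omega$-regular iff there are scanners $T_1,\dots,T_k$ such that
\[
x\preceq y\iff\bigl(T_1(x),\dots,T_k(x)\bigr)\leq_\lex\bigl(T_1(y),\dots,T_k(y)\bigr).
\]
The scanners can be computed from a B\"uchi automaton for $\preceq$.
\end{thm}
\begin{proof}
Such a preorder is $\omega$-regular by Lemma~\ref{lem:tape}. For the converse, take $k$ from Lemma~\ref{lem:arrow}. We define the scanners by induction. Let $E_j$ be the equivalence of having the same outputs under $T_1,\dots,T_j$, so that $E_0$ has a single class.

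Given $T_1,\dots,T_{j-1}$, there is a synchronous function $\rho_j$ that maps all words of each $E_{j-1}$-class to one member of that class. For $j=1$, take a constant periodic word. For $j>1$, use (F2) to choose, for each tuple of tapes that occurs, a word that produces it. Now put
\[
T_j(w)=S_{\rho_j(w)}(w),
\]
using Theorem~\ref{thm:separate} with one background. This is a scanner, and it is monotone on each $E_{j-1}$-class. By induction, $w\mapsto(T_1(w),\dots,T_j(w))$ is monotone, so the classes of $E_j$ are intervals.

It remains to show that no class of $E_k$ is proper. Suppose that $J_k$ is. Let $J_j$ be the $E_j$-class containing it, and let $z_j\in J_{j-1}$ be the value of $\rho_j$ on $J_{j-1}$. Take $j,l,l'$ and $s=^*z_j$ from Lemma~\ref{lem:arrow}. Both $z_l$ and $z_{l'}$ lie in the interval $J_j$, so $s\in J_j$. As $J_j$ is proper, it contains some $y\not\sim s$. Theorem~\ref{thm:separate}(2) gives $T_j(s)\neq T_j(y)$, a contradiction.
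\end{proof}

\begin{cor}\label{cor:injective}
\leavevmode
\begin{enumerate}
\item The equivalence of every $\omega$-regular total preorder has an $\omega$-regular transversal.
\item Every $\omega$-automatic structure with a first-order definable linear order has an injective $\omega$-automatic presentation.
\item Every $\omega$-automatic linear order embeds in $(\R^k,\leq_\lex)$ for some finite $k$.
\end{enumerate}
\end{cor}
\begin{proof}
A total preorder on an $\omega$-regular domain extends to $\Sigma^\omega$ by putting all other words in a new least class. In the proof above $E_k$ equals $\sim$, so the range of $\rho_{k+1}$ is an $\omega$-regular transversal. Restricting a presentation to this transversal gives (2). Statement (3) follows from Theorem~\ref{thm:normal} and~\eqref{eq:ds}.
\end{proof}

\subsection{Aggregate functions}

When the preorder comes from real values, the $k$ rounds can be replaced by one. Keep the notation of the proof of Theorem~\ref{thm:normal}, and consider the $\omega$-regular language
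\[
Z=\{\rho_j(w)\mid 1\leq j\leq k,\text{ and the $E_{j-1}$-class of $w$ is proper}\}.
\]

\begin{lem}\label{lem:countable}
The following are equivalent.
\begin{enumerate}
\item The preorder $\preceq$ is induced by an aggregate function.
\item The language $Z$ is countable.
\item The preorder $\preceq$ is represented by a single scanner.
\end{enumerate}
\end{lem}
\begin{proof}
Suppose that $f$ induces $\preceq$. In each proper $E_{j-1}$-class choose $x\prec y$, and a rational strictly between $f(x)$ and $f(y)$. The classes are disjoint intervals, so they receive different rationals. Hence $Z$ is countable.

Suppose that $Z$ is countable. By (F3) we can compute a non-empty tuple $\bar z$ of periodic words such that each word of $Z$ is eventually equal to one of them. Periodic words are definable, so $S_{\bar z}$ is a scanner. It is monotone by Theorem~\ref{thm:separate}(1).

Let $x\prec y$, and let $j$ be least with $T_j(x)\neq T_j(y)$. Then $x$ and $y$ lie in one proper $E_{j-1}$-class, and $z=\rho_j(x)=\rho_j(y)$ belongs to $Z$. Theorem~\ref{thm:separate}(2), for the background $z$, gives $s=^*z$ with $x\preceq s\preceq y$. This word $s$ is eventually equal to a member of $\bar z$. The same statement for $\bar z$ now gives $S_{\bar z}(x)\neq S_{\bar z}(y)$. So $S_{\bar z}$ represents $\preceq$.

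Finally, (3) implies (1) by~\eqref{eq:ds}.
\end{proof}

\begin{thm}[Classification]\label{thm:main}
An aggregate function has an $\omega$-regular comparator iff it is order-equivalent to $x\mapsto\DS(T(x),d)$ for a scanner $T$ with alphabet $\Delta$ and the integer discount-factor $d=|\Delta|+1$.

It is decidable whether a given B\"uchi automaton is the comparator of some aggregate function. If it is, such a scanner can be computed.
\end{thm}
\begin{proof}
The equivalence follows from Lemma~\ref{lem:tape}, Lemma~\ref{lem:countable} and~\eqref{eq:ds}. For the decision procedure, first check that the accepted relation is total and transitive, which is an MSO statement. Then compute $Z$ and test its countability by (F3).
\end{proof}

\section{Monadic theories of automatic linear orders}\label{sec:mso}

We now use the tree setting. Let $\mathcal L$ be a tree-automatic linear order with finitely many unary predicates. It is presented by a definable total preorder on a definable set $P_0\subseteq\X$, together with definable unions of classes $P_1,\dots,P_n$. Put the labellings outside $P_0$ in a new least class, and let $S:\X\to\Delta^*$ be the map of Theorem~\ref{thm:separate}. Since $D=\X$, we have $x\preceq y$ iff $S(x)\leq_\lex S(y)$.

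The \emph{code tree} of $\mathcal L$ is the full $\Delta$-branching tree $\Delta^*$ in which node $c$ has the label
\[
\ell(c)=\{i\mid c\in S(P_i)\}\in\Lambda=2^{\{0,\dots,n\}}.
\]
The nodes whose label contains $0$, ordered lexicographically and carrying their labels, form a copy of $\mathcal L$. So the MSO theory of $\mathcal L$ reduces to that of its code tree.

A \emph{higher-order recursion scheme} is a finite system of simply typed recursive definitions over tree constructors. Unfolding its start symbol, which has the ground type $o$, generates a tree. We allow $\lambda$-abstractions in right-hand sides, since they can be replaced by further nonterminals. Ong's theorem~\cite{Ong} states that it is decidable, given a scheme and an MSO sentence, whether the generated tree satisfies the sentence.

\paragraph{Key ideas}
The label of a walk can be computed locally if the head carries a finite message across each edge. From the position of the head, everything beyond an edge then acts as a continuation that waits for a message and for a way to return. An edge is crossed a bounded number of times, so these continuations have simple types.

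\begin{lem}\label{lem:scheme}
One can compute a higher-order recursion scheme that generates the code tree.
\end{lem}
\begin{proof}
If $c$ is not a $b$-bounded walk, then $c$ and all its extensions have label $\emptyset$. Otherwise, by Lemma~\ref{lem:tape} and Theorem~\ref{thm:separate}, $\ell(c)$ is computed from $\tape(c)$ by a deterministic bottom-up automaton. Let it have states $Q$, transition function $\delta:\Delta^{\leq b}\times Q^2\to Q$, and output map $\mathit{out}:Q\to\Lambda$. Let $q_0=\delta(\varepsilon,q_0,q_0)$ be its state on blank subtrees.

\smallskip\noindent\emph{Local computation.}
Number the directions $0$ for the parent and $1,2$ for the children. Each visited node keeps a \emph{record} $\kappa=(u,m_0,m_1,m_2)$. Here $u$ is the word emitted at the node so far, and $m_1,m_2\in Q$ are the states of its two subtrees. The map $m_0:Q\to\Lambda$ gives the output as a function of the state at the node. If the record under the head is up to date, the label of the walk is
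\[
\ell(\kappa)=m_0(\delta(u,m_1,m_2)).
\]

Emitting $a$ changes $\kappa$ to $\kappa a=(ua,m_0,m_1,m_2)$. If $a$ moves the head, it also sends a message from the set $\Msg=Q\sqcup\Lambda^Q$. The message to the parent is $\delta(ua,m_1,m_2)$. The message to child $1$ is $q\mapsto m_0(\delta(ua,q,m_2))$, and the message to child $2$ is symmetric. The receiving node overwrites its entry for the direction from which the head arrives. A node first entered with message $m$ gets the record $(\varepsilon,m,q_0,q_0)$. The root starts with $(\varepsilon,\mathit{out},q_0,q_0)$.

While the head is away from a node, the tape changes only beyond the edge through which it left. Hence the record under the head is always up to date.

\smallskip\noindent\emph{The scheme.}
Define types by $A_0=o$ and $A_{j+1}=A_j\to\dots\to A_j\to o$, with $|\Msg|$ arguments. A \emph{$j$-bundle} is a $\Msg$-indexed tuple of terms of type $A_j$. Thus a term of type $A_{j+1}$ takes a $j$-bundle and returns a tree. Let $B=2b+2$.

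For each record $\kappa$ and each $\bar n=(n_0,n_1,n_2)\in\{0,\dots,B\}^3$, there is a nonterminal $H[\kappa,\bar n]$. It takes three bundles $\bar x=(x_0,x_1,x_2)$, where $x_i$ is an $n_i$-bundle, and returns a tree. There are also a nonterminal $\Omega$ of type $o$ and a $B$-bundle $\New$ of nonterminals. Each label in $\Lambda$ is a constructor of arity $|\Delta|$. The rules are
\begin{align*}
\mathit{Start}&\to H[(\varepsilon,\mathit{out},q_0,q_0),(0,B,B)]\ \ (\Omega,\dots,\Omega)\ \ \New\ \ \New,\\
\New[m]\ y&\to H[(\varepsilon,m,q_0,q_0),(B-1,B,B)]\ \ y\ \ \New\ \ \New,\\
H[\kappa,\bar n]\ \bar x&\to\ell(\kappa)\bigl((t_a)_{a\in\Delta}\bigr),\\
\Omega&\to\emptyset(\Omega,\dots,\Omega).
\end{align*}
The term $t_a$ is given by the first case that applies.
\begin{itemize}
\item If the word in $\kappa$ has length $b$, or if $a$ moves in a direction $i$ with $n_i<2$, then $t_a=\Omega$.
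\item If $a$ stays, then $t_a=H[\kappa a,\bar n]\ \bar x$.
\item If $a$ moves in direction $i$ with message $m$, then
\[
t_a=x_i[m]\ \Bigl(\lambda y.\ H\bigl[(\kappa a)[m_i:=m'],\ \bar n[n_i:=n_i-2]\bigr]\ \ \bar x[x_i:=y]\Bigr)_{m'\in\Msg}.
\]
\end{itemize}
A message of the wrong kind for its entry is never sent, and the corresponding body is defined to be $\Omega$. In the last case $y$ is an $(n_i-2)$-bundle. The abstractions therefore form an $(n_i-1)$-bundle, which is what $x_i[m]$ expects. So the scheme is well typed.

\smallskip\noindent\emph{Correctness.}
Let $c$ be a $b$-bounded walk that leaves the head at $v$. We claim that the term at node $c$ reduces to $H[\kappa,\bar n]\,X_0\,X_1\,X_2$, where $\kappa$ is the record of $v$ and, for each existing edge $i$ at $v$:
\begin{itemize}
\item $n_i$ is $B$ minus the number of times that the edge has been crossed;
\item $X_i$ is $\New$ if the neighbour is unvisited, and otherwise it is the bundle passed by that neighbour when the head last left it.
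\end{itemize}
This holds initially and is preserved by staying letters. A move to an unvisited node applies the rule for $\New$. A move to a visited node selects an abstraction that holds its record and its other two bundles. These are still current, because the head has not been on that side since. The abstraction inserts the new message and the new bundle. It also lowers the index by two, which accounts for the departure and the return. The claim follows by induction.

A $b$-bounded walk crosses each edge at most $2b$ times, so $n_i\geq2$ for every existing edge. Thus $t_a=\Omega$ exactly when $ca$ exceeds the bound on visits or leaves the root upwards. Every node of the generated tree has the label $\ell(c)$.
\end{proof}

\begin{thm}\label{thm:mso}
There is an algorithm that takes a word-automatic or tree-automatic presentation of a linear order with finitely many unary predicates, together with an MSO sentence, and decides whether the sentence holds. Set quantifiers range over all subsets of the order.
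\end{thm}
\begin{proof}
A word-automatic presentation is a special case of a tree-automatic one. Translate the sentence into a sentence about the code tree, and apply Lemma~\ref{lem:scheme} and Ong's theorem.
\end{proof}

For instance, it is decidable whether a tree-automatic linear order is scattered, since having no densely ordered subset with at least two elements is an MSO property. The word-automatic case of this is due to Khoussainov, Rubin and Stephan~\cite{KRS}.

Countable $\omega$-automatic structures are effectively word-automatic~\cite{KRB}. So the theorem also covers the ordered range of any aggregate function that has an $\omega$-regular comparator and countably many values. Countability cannot be dropped: $(\R,<)$ is $\omega$-automatic, and its monadic theory is undecidable~\cite{GS}.

\section{Concluding remarks}\label{sec:conclusion}

An aggregate function has an $\omega$-regular comparator exactly when, up to scale, it is an integer discounted-sum of the output of a scanner. The conjecture of~\cite{BCV} thus fails for functions computed in lockstep with the input, and becomes true once one allows a change of scale and a two-way head. Finitely many scanners describe every $\omega$-regular total preorder, and the same construction on trees decides the monadic theories of all automatic linear orders.

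Two questions remain open here. Our constructions are effective, but they nest definitions to a depth that depends on the automaton, and we prove no elementary bound on the size of the scanner. Good bounds, in particular on the number of visits, would be needed for use in verification tools. Also, our arguments use the order throughout. They do not classify the aggregate functions for which only the comparator for equality is $\omega$-regular.

\end{document}
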